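\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[titletoc,title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Individual and group strategy-proofness under stability:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mandal (2023) proved that a stable one-to-one matching rule is strategy-proof if and only if it is group strategy-proof, provided that one side of the market has unrestricted top pairs. We give a short proof of this theorem from the definitions. The idea is to use one special case of the Blocking Lemma twice, at the true preferences and then at the reported ones. The first use removes the men from a manipulating coalition, and the second finds a woman who can manipulate alone. No matching algorithm is needed.
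\end{abstract}

\noindent\textbf{Keywords:} Marriage problem; Stability; Strategy-proofness; Group strategy-proofness; Blocking Lemma

\noindent\textbf{JEL Classification:} C78; D71; D82

\section{Introduction}

Clearinghouses for school seats and entry-level jobs draw on the theory of two-sided matching. Its basic model is the \textit{marriage problem} of \citet{gs62}, in which men and women rank their possible partners together with the option of staying single. A designer would like the outcome to be \textit{stable}, so that no individual or couple wishes to leave it. The designer would also like the rule to be \textit{strategy-proof}, or better still \textit{group strategy-proof}, so that no agent or coalition profits from lying.

The men-proposing deferred acceptance rule always selects the stable matching that is best for the men \citep{gs62}, and no coalition of men can manipulate it \citep{df81}. With unrestricted preferences, however, every stable rule can be manipulated by somebody \citep{roth82}. \citet{ab94} show that this conflict disappears on suitably restricted domains.

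\citet[Theorem 2]{mandal23} shows that a stable rule which resists individuals also resists coalitions, as long as one side of the market meets the richness condition of \textit{unrestricted top pairs} \citep{alva17}.\footnote{Our numbering and comparisons refer to the arXiv version of October 2023. We have not examined the proofs in the revision dated September 2024.} The preferences of the other side may be restricted in any way, and coalitions may mix men and women. The equivalences of \citet{bbm16} and \citet{hk26}, by contrast, treat only one side of a matching market as strategic.

Our purpose is to prove Mandal's theorem more simply (Theorem \ref{thm:main}). Suppose that the men are the side with unrestricted top pairs. A stable and strategy-proof rule must then be optimal for the men at every profile, and in particular at the profile that a coalition falsely reports. So the Blocking Lemma \citep{gs85}, which is customarily applied at the true profile to the manipulated outcome, can also be applied \textit{at the reported profile to the truthful outcome}. This produces a woman who has promoted, above her original partner, either the outside option or a man whose own match is unaffected (Proposition \ref{prop:structure}). A single change in the men's preferences then lets her profit from her lie without accomplices.

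The proof rests on three lemmas of a few lines each. They are versions of classical facts, and we prove all three, so that the theorem depends on no outside result. What we add is the second use of the Blocking Lemma and the uniform construction that it permits.

Section \ref{sec:prelim} fixes the model, and Section \ref{sec:results} states the results. Section \ref{sec:td} draws a consequence for top dominance, and Section \ref{sec:discussion} compares our proof with the original one. Appendices \ref{app:prop} and \ref{app:thm} contain the whole proof of the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model}

Let $M$ and $W$ be disjoint finite sets of \textit{men} and \textit{women}, and let $\emptyset$ stand for the \textit{outside option}. A \textbf{\textit{preference}} $P_a$ of agent $a$ is a strict linear order on the agents of the opposite side together with $\emptyset$. We write $x \mathrel{R_a} y$ if $x \mathrel{P_a} y$ or $x=y$, and $R'_a$ is derived from $P'_a$ in the same way. Agent $a$ has a set $\mathcal{P}_a$ of admissible preferences. The \textbf{\textit{domain}} is $\mathcal{P}=\prod_{a\in M\cup W}\mathcal{P}_a$, and its elements are called \textbf{\textit{profiles}}. The profile $(Q_a,P_{-a})$ results from $P$ when $P_a$ is replaced by $Q_a$.

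\subsection{Matching rules and their stability}

A \textbf{\textit{matching}} $\mu$ is a collection of disjoint man--woman pairs. We write $\mu(a)$ for the partner of $a$, with $\mu(a)=\emptyset$ if there is none, and $\mu(X)=\{\mu(a) : a\in X\}$ for a set $X$ of agents. At a profile $P$, the matching $\mu$ is \textbf{\textit{individually rational}} if $\mu(a)\mathrel{R_a}\emptyset$ for all $a$. A pair $(m,w)$ \textbf{\textit{blocks}} $\mu$ if $w\mathrel{P_m}\mu(m)$ and $m\mathrel{P_w}\mu(w)$. An individually rational matching without blocking pairs is \textbf{\textit{stable}}. A stable matching is \textbf{\textit{men-optimal}} if every man weakly prefers it to every stable matching at the same profile.

The \textbf{\textit{suitors}} of a woman $w$ at $(\mu,P)$ are the men $m$ with $w\mathrel{P_m}\mu(m)$, \textit{together with the outside option $\emptyset$}. This convention lets us restate stability as follows.

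\begin{remark}\label{rem:suitors}
A matching is stable if and only if each man weakly prefers his partner to $\emptyset$ and each woman weakly prefers her partner to all of her suitors.
\end{remark}

A \textbf{\textit{matching rule}} $\varphi$ assigns a matching $\varphi(P)$ to every $P\in\mathcal{P}$, and $\varphi_a(P)$ is the partner that it gives to $a$. The rule is \textit{stable} if it always selects a stable matching, and \textit{men-optimal} if it always selects a men-optimal stable matching.

\subsection{Incentive properties of matching rules}

\begin{definition}
A nonempty coalition $S\subseteq M\cup W$ \textbf{\textit{manipulates}} $\varphi$ at $P\in\mathcal{P}$ via $P'\in\mathcal{P}$ if $P'_a=P_a$ for all $a\notin S$ and $\varphi_a(P')\mathrel{P_a}\varphi_a(P)$ for all $a\in S$. The rule is \textbf{\textit{group strategy-proof}} if no coalition ever manipulates it, and \textbf{\textit{strategy-proof}} if no one-agent coalition does.
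\end{definition}

When we compare a matching $\mu$ at $P$ with a matching $\nu$ at $P'$, we judge by the true profile $P$. Thus agent $a$ \textbf{\textit{gains}} if $\nu(a)\mathrel{P_a}\mu(a)$, and \textbf{\textit{loses}} if $\mu(a)\mathrel{P_a}\nu(a)$. An agent who does neither has $\mu(a)=\nu(a)$.

\section{Results}\label{sec:results}

\subsection{Structure of a manipulation}

We begin with a description of manipulations that holds on every domain.

\begin{proposition}\label{prop:structure}
Suppose that a coalition manipulates a men-optimal rule $\varphi$ at $P$ via $P'$. Put $\mu=\varphi(P)$ and $\nu=\varphi(P')$, and let $N$ be the set of men who lose. Then
\begin{enumerate}[(a)]
\item no man gains, no woman loses, and $\mu(N)=\nu(N)$ is the set of women who gain;
\item some woman $w$ who gains has a suitor $z\notin N$ at $(\mu,P)$ with $z\mathrel{P'_w}\mu(w)$.
\end{enumerate}
\end{proposition}

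Part (a) is known from \citet[Theorem 1 and Propositions 1 and 2]{mandal23}; see also \citet{dgs87} and, for coalitions of women, \citet{gf13}. Part (b) is the new step. What matters in it is that $z$ lies outside $N$.

\subsection{Equivalence of the two incentive properties}

\begin{definition}[Unrestricted top pairs]
The domain has \textbf{\textit{unrestricted top pairs} for men} if, for each man $m$, the set $\mathcal{P}_m$ contains
\begin{enumerate}[(i)]
\item a preference with $w$ first and $x$ second, for each $w\in W$ and each $x\in(W\cup\{\emptyset\})\setminus\{w\}$;
\item a preference with $\emptyset$ first.
\end{enumerate}
Exchanging the two sides gives the condition for women.
\end{definition}

Nothing is assumed about how these preferences rank the remaining alternatives.

\begin{theorem}[\citealp{mandal23}]\label{thm:main}
Suppose that $\mathcal{P}$ has unrestricted top pairs for men or for women. Then a stable matching rule on $\mathcal{P}$ is strategy-proof if and only if it is group strategy-proof.
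\end{theorem}

\section{Application: Top dominance}\label{sec:td}

Following \citet{ab94}, a domain satisfies \textbf{\textit{top dominance} for women} if there are no woman $w$, preferences $P_w,P'_w\in\mathcal{P}_w$, man $x$, and $y,z\in M\cup\{\emptyset\}$ such that
\begin{equation}\label{eq:td}
x\mathrel{P_w}y\mathrel{P_w}z,\qquad y\mathrel{R_w}\emptyset,\qquad x\mathrel{P'_w}z\mathrel{P'_w}y,\qquad z\mathrel{R'_w}\emptyset.
\end{equation}
They prove that this condition makes the men-optimal rule strategy-proof. \citet[Proposition 3]{mandal23} combines their result with Theorem \ref{thm:main} to obtain the corollary below. It also follows directly from Proposition \ref{prop:structure} (see Appendix \ref{app:cor}).

\begin{corollary}\label{cor:td}
Under top dominance for women, the men-optimal rule is group strategy-proof.
\end{corollary}

\section{Discussion: Comparison with the original proof}\label{sec:discussion}

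The proof in \citet{mandal23} imports the stability and optimality of deferred acceptance, the theorem of \citet{mw70} on unmatched agents, and the full Blocking Lemma. After establishing part (a) of Proposition \ref{prop:structure}, it follows the algorithm at the reported profile up to the first time that a man is rejected by his original partner. It builds an alternating sequence of men and women from that rejection and distinguishes two cases. Both cases lead to an impossibility lemma (Lemma C.2 there), which has three constructions of its own: the alternative that displaces the rejected man may be the outside option, a man off the sequence, or a man on it.

We keep from that proof the reduction to men-optimal rules, and the plan of using top pairs to build a profile at which one woman manipulates. The lemma that proves part (a) now also proves part (b), and this replaces the run of the algorithm. Since $z\notin N$, the alternative $z$ is never one of the men who change partners. We can therefore treat all of those men at once, without arranging them in a sequence, and one construction suffices. None of the imported theorems is needed.

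\begin{appendices}

\section{Proof of Proposition \ref{prop:structure}}\label{app:prop}

\subsection{Two lemmas}

The first lemma is the decomposition lemma \citep{knuth76,gs85}, whose usual proof works for two profiles.

\begin{lemma}\label{lem:decomp}
Let $\mu$ be stable at $P$ and $\nu$ stable at $P'$, where $P'_a=P_a$ for every agent $a$ who loses. Then both $\mu$ and $\nu$ match the set $G$ of agents who gain onto the set $L$ of agents who lose. In particular, the same agents are matched under $\mu$ and under $\nu$.
\end{lemma}

\begin{proof}
If $a\in G$, then $\nu(a)\mathrel{P_a}\mu(a)\mathrel{R_a}\emptyset$, so $\nu(a)$ is an agent. This agent has changed partners and cannot gain, since otherwise the two would block $\mu$ at $P$. Hence $\nu(G)\subseteq L$. The agents in $L$ have the same preferences at $P'$ as at $P$, so the same argument with the stability of $\nu$ at $P'$ gives $\mu(L)\subseteq G$. Thus $|G|\le|L|\le|G|$, and both inclusions are equalities.
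\end{proof}

The second lemma is a special case of the Blocking Lemma, which is due to J.~S.~Hwang and proved in \citet{gs85}. We prove it by rematching along a cycle, as in the rotations of \citet{il86} and the stable improvement cycles of \citet{ee08}.

\begin{lemma}\label{lem:block}
Let $\mu$ be men-optimal at $P$ and let $\nu$ be any matching. Let $X$ be a nonempty set of men such that $\nu(m)\mathrel{P_m}\mu(m)$ for all $m\in X$ and $\nu(X)=\mu(X)\subseteq W$. Then some $w\in\mu(X)$ has a suitor $z\notin X$ at $(\mu,P)$ with $z\mathrel{P_w}\nu(w)$.
\end{lemma}

\begin{proof}
For $w\in\mu(X)$, let $s(w)$ be her favorite suitor at $(\mu,P)$. The man $\nu(w)\in X$ is one of her suitors, so if $s(w)\notin X$ we can take $z=s(w)$.

Suppose instead that $s(w)\in X$ for all $w\in\mu(X)$. Then $w\mapsto\mu(s(w))$ maps the finite set $\mu(X)$ into itself, and so has a cycle $C$. Rematch each $w\in C$ with $s(w)$. This reassigns the men of $\mu(C)$ among the women of $C$, making these men better off and leaving the other men as they were. Hence no woman acquires a new suitor. Each woman $w$ now has $s(w)$ or $\mu(w)$, and in either case weakly prefers this partner to all her old suitors. By Remark \ref{rem:suitors} the new matching is stable, which contradicts the men-optimality of $\mu$.
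\end{proof}

\subsection{Completion of the proof of Proposition \ref{prop:structure}}

Only agents who gain have changed their reports, so Lemma \ref{lem:decomp} applies.

\paragraph{Part (a).} Suppose that the set $X$ of men who gain is nonempty. By Lemma \ref{lem:decomp}, $\nu(X)=\mu(X)$ is the set of women who lose. Lemma \ref{lem:block} gives one such woman $w$ and a suitor $z\notin X$ of hers at $(\mu,P)$ with $z\mathrel{P_w}\nu(w)$. If $z$ is a man, then he does not gain, so $P'_z=P_z$ and $w\mathrel{P_z}\mu(z)\mathrel{R_z}\nu(z)$. Hence $z$ is also a suitor of $w$ at $(\nu,P')$. As $P'_w=P_w$, this contradicts the stability of $\nu$ at $P'$. So no man gains, and the rest of (a) follows from Lemma \ref{lem:decomp}.

\paragraph{Part (b).} By (a), all men report truthfully, and $N$ is nonempty because somebody gains. We may therefore apply Lemma \ref{lem:block} to $X=N$ with $(P',\nu,\mu)$ in place of $(P,\mu,\nu)$. It gives a woman $w$ who gains and a suitor $z\notin N$ of hers at $(\nu,P')$ with $z\mathrel{P'_w}\mu(w)$. If $z$ is a man, then he neither gains nor loses, so $\nu(z)=\mu(z)$. Hence $z$ is also a suitor of $w$ at $(\mu,P)$. \qed

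\section{Proof of Theorem \ref{thm:main}}\label{app:thm}

Group strategy-proofness includes strategy-proofness. For the converse, let $\varphi$ be stable and strategy-proof, and assume by symmetry that $\mathcal{P}$ has unrestricted top pairs for men.

\subsection{Reduction to men-optimal rules}

The next lemma and its proof follow \citet[Theorem 3]{ab94} and \citet[Lemma C.1]{mandal23}.

\begin{lemma}\label{lem:opt}
The rule $\varphi$ is men-optimal.
\end{lemma}

\begin{proof}
Let $\lambda$ be stable at $P\in\mathcal{P}$ and let $m\in M$. We show that $\varphi_m(P)\mathrel{R_m}\lambda(m)$. This is individual rationality if $\lambda(m)=\emptyset$. Otherwise, let $Q=(Q_m,P_{-m})$, where $Q_m\in\mathcal{P}_m$ ranks $\lambda(m)$ first and $\emptyset$ second. Then $\lambda$ is stable at $Q$. By Lemma \ref{lem:decomp} with both profiles equal to $Q$, man $m$ is matched under $\varphi(Q)$, necessarily to $\lambda(m)$. Strategy-proofness gives $\varphi_m(P)\mathrel{R_m}\varphi_m(Q)=\lambda(m)$.
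\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

Suppose that a coalition manipulates $\varphi$ at $P$ via $P'$, and take $\mu$, $\nu$, $N$, $w$, $z$ from Proposition \ref{prop:structure}. Recall that the men have the same preferences at $P$ and $P'$, and that $\mu(m)=\nu(m)$ for every man $m\notin N$. By unrestricted top pairs, we can give the men admissible preferences that begin as follows:
\[
\begin{array}{ll}
Q_m:\ \mu(m),\ \nu(m),\ \ldots & \text{for } m\in N,\\[2pt]
Q_z:\ w,\ \mu(z),\ \ldots & \text{if $z$ is a man},\\[2pt]
Q_m:\ \mu(m),\ \ldots & \text{for every other man } m.
\end{array}
\]
Let $Q_v=P_v$ for every woman $v$, and put $Q'=(P'_w,Q_{-w})$. We show that $w$ alone manipulates at $Q$ via $Q'$. If $z=\emptyset$, omit the pair $(z,w)$ below.

\paragraph{At $Q$, woman $w$ gets $\mu(w)$.} The matching $\mu$ is individually rational at $Q$. The only pair that could block it is $(z,w)$, and that pair would block $\mu$ at $P$ as well. So $\mu$ is stable at $Q$. The man $\mu(w)\in N$ ranks $w$ first, so Lemma \ref{lem:opt} gives $\varphi_w(Q)=\mu(w)$.

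\paragraph{At $Q'$, woman $w$ gets $\nu(w)$.} The matching $\nu$ is individually rational at $Q'$: for the men by construction, for $w$ because $\nu$ is stable at $P'$, and for the other women because they do not lose. The only pairs that could block it are $(z,w)$ and the pairs $(m,\mu(m))$ with $m\in N$. Those containing $w$ would block $\nu$ at $P'$ as well. In the others the woman gains, and so prefers her partner under $\nu$. Thus $\nu$ is stable at $Q'$.

By Lemma \ref{lem:opt}, $\varphi(Q')$ gives each $m\in N$ either $\mu(m)$ or $\nu(m)$. The men of $N$ therefore take all $|N|$ women of $\mu(N)=\nu(N)$, including $w$. Hence $\varphi_w(Q')$ is $\mu(w)$ or $\nu(w)$. It is not $\mu(w)$, since $z$, who is $\emptyset$ or ranks $w$ first, would then be a suitor with $z\mathrel{P'_w}\mu(w)$. So $\varphi_w(Q')=\nu(w)$.

\medskip
Since $Q_w=P_w$ and $\nu(w)\mathrel{P_w}\mu(w)$, this contradicts strategy-proofness. \qed

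\section{Proof of Corollary \ref{cor:td}}\label{app:cor}

Suppose that a coalition manipulates, and take $w$ and $z$ from Proposition \ref{prop:structure}. We may assume $z\mathrel{R'_w}\emptyset$, since otherwise $\emptyset$ can serve as $z$. As $z\notin N$, it is a suitor of $w$ at both $(\mu,P)$ and $(\nu,P')$, and it differs from $\mu(w)$ and $\nu(w)$. Stability gives $\mu(w)\mathrel{P_w}z$, $\mu(w)\mathrel{R_w}\emptyset$, and $\nu(w)\mathrel{P'_w}z$. So \eqref{eq:td} holds with $x=\nu(w)$ and $y=\mu(w)$, contrary to top dominance. \qed

\end{appendices}

\end{document}
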